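\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}

\title{MRD codes with optimal and nearly optimal\\ generalized rank weights}
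\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $q>2$ and every $m\geq 4$ we construct a minimal $\Fm$-linear MRD code of length $2m$ and dimension $4$ whose generalized rank weights are $(m-1,2m-3,2m-1,2m)$. Each of these values is the largest possible. Bartoli, Marino and Neri obtained such codes for $m=4$ and $q$ an odd power of $2$. For every $q$, every $t\geq2$, every multiple $k>t$ of $t$ and every $m\geq 2k-1$, we also construct MRD codes of length $tm$ and dimension $k$ all of whose generalized rank weights are within $k^2/4$ of the optimum. Among codes defined by linearized polynomials of small degree, their $t$-th weight is optimal for $q=2$ and within one of the optimum for $q>2$.
\end{abstract}

\section{Introduction}

\textbf{Overview.} Maximum rank distance (MRD) codes go back to Delsarte \cite{Del} and Gabidulin \cite{Gab}. If the length of an $\Fm$-linear MRD code is at most $m$, its generalized rank weights $d_1<\dots<d_k$ are determined by its length and dimension. Bartoli, Marino and Neri \cite{BMN} discovered that this fails for longer codes. For $q$ an odd power of $2$, they found an $[8,4]_{q^4/q}$ MRD code with the optimal weights $(3,5,7,8)$, whereas direct sums of two $[4,2]_{q^4/q}$ MRD codes have weights $(3,4,7,8)$. They also proved that a nondegenerate code is minimal exactly when $d_2\geq m+1$. Their first two open problems ask for better bounds on generalized rank weights, and for more general MRD codes with large weights.

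Several families have appeared since. Bartoli, Marino, Neri and Vicino \cite{BMNV} constructed $[2m,4]_{q^m/q}$ MRD codes with $d_2\geq 2m-4$. For $m=4$ this is one less than the value in \cite{BMN}. Bartoli, Giannoni and Marino \cite{BGM1} obtained $[tm,2t]_{q^m/q}$ MRD codes with $t\geq3$, and the same estimate on $d_2$ under arithmetic conditions. In \cite{BGM2} they gave MRD codes of length $tm$ and distance at most $m-2$ that are inequivalent to the classical direct sums. These last codes still have $d_2\leq m$. Recently, Giannoni and Neri \cite{GN} and Giannoni \cite{Gia} used probabilistic methods to produce MRD codes, evasive subspaces and minimal codes when $m$ is fixed and the dimension is large. We work in the complementary regime, where the dimension is given and $m$ may be arbitrarily large.

\medskip
\noindent\textbf{Our contribution.} The first result extends the optimal code of \cite{BMN} to every extension degree and every $q>2$.

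\begin{quote}
\textbf{Theorem \ref{thm:A}.} Let $m\geq3$, $t\geq2$ and $(q,t)\neq(2,2)$. There is a $[tm,2t]_{q^m/q}$ MRD code with
$$d_1=m-1,\quad d_2=2m-3,\quad d_{2t-2}=tm-3,\quad d_{2t-1}=tm-1,$$
and each of these values is the largest possible.
\end{quote}

For $t=2$ this determines the whole optimal hierarchy. The second result covers every minimum distance and every weight. It should be compared with the bound $d_j\leq\min\{j,t\}m$, valid for all codes of length $tm$.

\begin{quote}
\textbf{Theorem \ref{thm:B}.} Let $m\geq 3$ and $2\leq t<k\leq tm$. If $t\leq q+1$ or $m\geq 2k-1$, there is a $[tm,k]_{q^m/q}$ code of largest possible minimum distance, MRD when $t\mid k$, with
$$d_j\geq \min\{j,t\}\,m-j(k-j)\qquad\text{for all } j.$$
\end{quote}

For $t\leq q+1$ the codes are explicit and the estimate is sharper. This case includes the lengths $2m$ and $3m$ over every finite field.

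We then ask how much of the loss $j(k-j)$ is necessary. Theorem \ref{thm:greedy} gives an upper bound for all codes, which for $m\geq k^3$ forces a loss of at least $(k-t)\ln t$ in $d_t$. For codes defined by linearized polynomials of $q$-degree at most $m/(10t^2(k-t))$, with $2\leq t\leq k-2$, Theorem \ref{thm:C} shows that the loss in $d_t$ is at least $t(k-t)-1$, and at least $t(k-t)$ when $q=2$. For large $m$ this class contains our codes, as well as every family given by a fixed sequence of polynomials.

Two questions remain open. For $q=2$ and $m\geq5$ we do not decide whether the largest $d_2$ of a $[2m,4]_{q^m/q}$ MRD code is $2m-4$ or $2m-3$, although the latter value is impossible in small degree. For general parameters, without a degree restriction, we determine the optimal weights only up to an additive constant independent of $q$ and $m$.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:bounds} proves the bounds valid for all codes. The two constructions occupy Sections \ref{sec:A} and \ref{sec:B}. Systems of small degree are treated in Section \ref{sec:C}, and Section \ref{sec:end} collects comparisons and open problems.

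\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a prime power, $Q=q^m$, $V(k,q^m)=\Fm^k$, and $\K$ is an algebraic closure of $\Fm$. The trace and norm of $\Fm/\fq$ are $\Tr$ and $\Nm$. Frobenius powers act entrywise. We write them as $x^q$ for vectors and as $A^{(q)}$ for matrices.

\subsection{Rank-metric codes and $q$-systems}

An $[n,k]_{q^m/q}$ \textbf{code} is a $k$-dimensional subspace of $\Fm^n$. Its $j$-th \textbf{generalized rank weight} $d_j$ is the least dimension of a subspace of $\Fm^n$ that has a basis in $\fq^n$ and contains a $j$-dimensional subcode. In particular, $d_1$ is the minimum rank distance.

An $[n,k]_{q^m/q}$ \textbf{system} is an $n$-dimensional $\fq$-subspace of $V(k,q^m)$ that spans it over $\Fm$. Taking an $\fq$-basis of the system as the columns of a generator matrix gives the \textbf{associated code}. Every nondegenerate code, that is, every code with $d_k=n$, arises in this way \cite{Ran}.

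Let $U$ be an $\fq$-subspace of $V(k,q^m)$. The \textbf{weight} in $U$ of an $\Fm$-subspace $H$ is $\dim_{\fq}(U\cap H)$, and $w_h(U)$ denotes the largest weight of an $h$-dimensional $\Fm$-subspace. Subspaces of dimension $1$ and $2$ are called points and lines. We call $U$ \textbf{$(h,r)_q$-evasive} if $w_h(U)\leq r$, and \textbf{scattered} if $w_1(U)\leq1$. The \textbf{dual} $U^\perp$ is taken with respect to $\Tr(u\cdot v)$. Note that $U$ spans $V(k,q^m)$ if and only if $w_1(U^\perp)<m$.

The code associated to an $[n,k]_{q^m/q}$ system $U$ satisfies
\begin{equation}\label{eq:dict}
d_j=n-w_{k-j}(U)=jm-w_j(U^\perp).
\end{equation}
The first equality is from \cite{Ran}, and the second follows from $U^\perp\cap H^\perp=(U+H)^\perp$. By \eqref{eq:dict}, enlarging $U$ does not decrease any $d_j$. Hence upper bounds need only be proved for nondegenerate codes.

For $n=tm$, Delsarte's Singleton bound \cite{Del} reads $k\leq t(m-d_1+1)$, that is,
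\begin{equation}\label{eq:sing}
d_1\leq m-\left\lfloor\frac{k-1}{t}\right\rfloor .
\end{equation}
The code is \textbf{MRD} if $t\mid k$ and equality holds. A code is \textbf{minimal} if the rank support of a nonzero codeword contains that of another only when they are proportional. For nondegenerate codes this is equivalent to $d_2\geq m+1$ \cite[Theorem 3.4]{BMN}.

\subsection{Algebraic tools}

We freely use Galois descent, and the fact that the Moore matrix $(z_i^{q^l})_{0\leq i,l<r}$ is invertible when $z_0,\dots,z_{r-1}$ are $\fq$-independent. We also need the following standard count.

\begin{lemma}\label{lem:count}
Let $K$ be a field, let $(c_{il})\in\GL(h,K)$ and let $n_1,\dots,n_h\geq1$. Put
$$f_i=\sum_{l=1}^h\big(c_{il}y_l^{n_l}+f_{il}(y_l)\big),\qquad \deg f_{il}<n_l.$$
Then $K[y_1,\dots,y_h]/(f_1,\dots,f_h)$ has dimension $n_1\cdots n_h$ over $K$.
\end{lemma}

\begin{proof}
Taking linear combinations, we may assume that $(c_{il})$ is the identity. Give $y_l$ degree $1/n_l$, and choose a monomial order refining this grading. The leading monomials $y_i^{n_i}$ are pairwise coprime, so the $f_i$ form a Gr\"obner basis.
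\end{proof}

\section{Upper bounds on the generalized rank weights}\label{sec:bounds}

We begin with a special case of the bound on $2$-scattered subspaces \cite[Theorem 2.3]{CMPZ}.

\begin{prop}\label{prop:d2}
Let $m\geq3$ and $t\geq2$. Every $[tm,2t]_{q^m/q}$ code has $d_2\leq 2m-3$ and $d_{2t-2}\leq tm-3$.
\end{prop}

\begin{proof}
By \eqref{eq:dict}, it suffices to show that $w_2(X)\geq3$ for every $tm$-dimensional $\fq$-subspace $X$ of $V(2t,q^m)$. Let $\lambda_1,\lambda_2,\lambda_3\in\Fm$ be $\fq$-independent. Comparing dimensions, we find a nonzero $(u_1,u_2,u_3)\in X^3$ with $\sum\lambda_iu_i=0$. This gives a nontrivial $\Fm$-linear relation on an $\fq$-basis of $\langle u_1,u_2,u_3\rangle_{\fq}$. Complete this basis to three $\fq$-independent vectors of $X$. They lie in a line.
\end{proof}

The next bound is obtained by repeatedly projecting from a heavy point, as in the geometric proof of the Griesmer bound.

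\begin{theorem}\label{thm:greedy}
Let $1\leq j\leq t<k$ and $m\geq k^3$. Every $[tm,k]_{q^m/q}$ code satisfies
$$d_j\leq jm-\sum_{i=0}^{j-1}\left\lceil\frac{k-t}{t-i}\right\rceil .$$
\end{theorem}

\begin{proof}
Denote the sum by $g_j$, and let $X$ be the dual of the associated system. It has $\fq$-codimension $tm$ in $V=V(k,q^m)$. We prove by induction that $w_i(X)\geq g_i$ for $0\leq i\leq t$.

Let $H$ have dimension $i<t$ and weight $w\geq g_i$, and put
$$r=g_{i+1}-g_i=\left\lfloor\frac{k-1-i}{t-i}\right\rfloor<k.$$
If $w\geq g_{i+1}$, any $(i+1)$-dimensional subspace through $H$ will do. Otherwise $w<k^2$. The image $X'$ of $X$ in $V/H$ has codimension $c=(t-i)m+w$, and
$$rc\leq(k-1-i)m+rw<(k-i)m=\dim_{\fq}(V/H).$$
Thus $\bigcap_{l=1}^r\lambda_l^{-1}X'\neq\{0\}$ for any $\fq$-independent $\lambda_1,\dots,\lambda_r\in\Fm$. So some point of $V/H$ has weight at least $r$ in $X'$, and its preimage has weight at least $w+r\geq g_{i+1}$ in $X$.
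\end{proof}

\begin{remark}
The bound on evasive subspaces in \cite[Corollary 4.9]{BCMT} gives $d_t\leq tm-k+1$ for $m\geq k$. Theorem \ref{thm:greedy} shows that this is in general not attained. For example, a $[2m,2a]_{q^m/q}$ code with $a\geq2$ and $m\geq 8a^3$ has $d_2\leq 2m-3a+3$, which is smaller than $2m-2a+1$ for every $a\geq3$.
\end{remark}

\section{A family of $(2,3)_q$-evasive $[tm,2t]_{q^m/q}$ systems}\label{sec:A}

Let $t\geq2$. For $A\in\GL(t,q^m)$ we consider the $tm$-dimensional $\fq$-subspace
$$U_A:=\left\{\big(x^q,\;x+Ax^{q^2}\big)\,:\,x\in\Fm^t\right\}\subseteq V(2t,q^m).$$
It is a matrix version of the scattered subspace of Lunardon and Polverino \cite{LP}. Systems of the shape $(x,x^{q^I}+Ax^{q^J})$ were studied, for particular matrices, in \cite{BMNV,BGM1}. Ours correspond to $\{I,J\}=\{1,m-1\}$, where the estimate $d_2\geq 2(m-\max\{I,J\})$ of those papers is trivial.

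\begin{defin}
The matrix $A$ is \textbf{admissible} if the map $S:x\mapsto Ax^{q^2}$ preserves no nonzero proper $\Fm$-subspace of $\Fm^t$ and, in case $t=2$, also $\Nm(\det A)\neq1$.
\end{defin}

\begin{lemma}\label{lem:adm}
Admissible matrices exist whenever $(q,t)\neq(2,2)$.
\end{lemma}

\begin{proof}
Put $g=\gcd(2,m)$, $F_0=\F_{q^g}$ and $F_1=\F_{q^{gt}}$. The algebra $\cA=\Fm\otimes_{F_0}F_1$ has dimension $t$ over $\Fm$. Let $\theta$ be its automorphism $x\otimes y\mapsto x^{q^2}\otimes y$, which has order $m/g$. Since $\cA$ is a product of finite extensions of $F_1$, its norm $\gamma\mapsto\prod_{i<m/g}\theta^i(\gamma)$ maps $\cA^*$ onto $F_1^*$. Choose $\gamma$ whose norm is a primitive element $c$ of $F_1$, and put $S(x)=\gamma\,\theta(x)$. In an $\Fm$-basis of $\cA$ we have $S(x)=Ax^{q^2}$ with $A$ invertible.

The map $S^{m/g}$ is multiplication by $c$. Hence an $S$-invariant $\Fm$-subspace is an ideal of $\cA$, and then it is also $\theta$-invariant. By Galois descent it comes from an ideal of the field $F_1$, so it is $\{0\}$ or $\cA$. Finally, computing $\det(S^{m/g})$ in two ways gives $\Nm_{\Fm/F_0}(\det A)=\Nm_{F_1/F_0}(c)$. Therefore $\Nm(\det A)=\Nm_{F_1/\fq}(c)$ generates $\fq^*$, and it differs from $1$ if $q>2$.
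\end{proof}

\subsection{Weights of points and lines}

The following is a matrix form of the norm criterion of Gow and Quinlan \cite{GQ}, which also underlies Sheekey's twisted Gabidulin codes \cite{She}.

\begin{lemma}\label{lem:norm}
Let $B_0,B_1\in\Fm^{2\times2}$, and suppose that $z^{q^2}+B_1z^q+B_0z=0$ has four $\fq$-independent solutions $z_1,\dots,z_4\in\Fm^2$. Then the vectors $(z_i,z_i^q)$ form a basis of $\Fm^4$, and $\Nm(\det B_0)=1$.
\end{lemma}

\begin{proof}
The column vectors $y_i=(z_i,z_i^q)$ satisfy $y_i^q=Cy_i$, where
$$C=\begin{pmatrix}0&I_2\\-B_0&-B_1\end{pmatrix},\qquad \det C=\det B_0.$$
Suppose that $\sum c_iy_i=0$ is a shortest nontrivial relation, scaled so that some $c_i$ equals $1$. Applying the Frobenius map and $C$ to it, and subtracting, we get $\sum(c_i^q-c_i)y_i^q=0$. Taking $q$-th roots gives a shorter relation on the $y_i$. Hence all $c_i$ lie in $\fq$, a contradiction. Thus $Y=(y_1\mid\dots\mid y_4)$ is invertible, and $Y^{(q)}=CY$ gives $\det B_0=(\det Y)^{q-1}$, which has norm $1$.
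\end{proof}

\begin{prop}\label{prop:evasive}
If $A$ is admissible, then $U_A$ is scattered and $(2,3)_q$-evasive.
\end{prop}

\begin{proof}
Write $u(x)=(x^q,x+S(x))$. Let $H$ be an $\Fm$-subspace of dimension $h\in\{1,2\}$ and of positive weight. Put $Z=\{x:u(x)\in H\}$ and $W=\langle Z\rangle_{\Fm}$. Projecting onto the first $t$ coordinates shows that $\dim W\leq h$.

Suppose that $W=\langle x_0\rangle_{\Fm}$. For $z\in\Fm$ we have
$$u(zx_0)=z\,(0,x_0)+z^q\,(x_0^q,0)+z^{q^2}\,(0,S(x_0)).$$
The three vectors on the right are independent, because $S(x_0)\notin W$. By the Moore determinant, any $h+1$ values of $z$ that are independent over $\fq$ give $\Fm$-independent vectors. Hence $H$ has weight at most $h$. In particular, $U_A$ is scattered.

Suppose now that $\dim W=h=2$ and, for a contradiction, that $\dim_{\fq}Z\geq4$. Let the columns of the $t\times2$ matrix $X$ be a basis of $W$. The columns of $Y=AX^{(q^2)}$ are then a basis of $S(W)$, and
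$$u(Xz)=\big(X^{(q)}z^q,\;Xz+Yz^{q^2}\big),\qquad z\in\Fm^2.$$
The first projection maps $H$ bijectively onto the column space of $X^{(q)}$. So $H=\{(X^{(q)}y,-By):y\in\Fm^2\}$ for some $t\times2$ matrix $B$, and the system
\begin{equation}\label{eq:second}
Yz^{q^2}+Bz^q+Xz=0
\end{equation}
has four $\fq$-independent solutions $z_i$. Multiplying \eqref{eq:second} by a left inverse of $Y$ and applying Lemma \ref{lem:norm}, we see that the vectors $(z_i,z_i^q)$ span $\Fm^4$.

If a row vector $\ell$ satisfies $\ell Y=0$, then $\ell Xz_i+\ell Bz_i^q=0$ for all $i$, whence $\ell X=0$. This means that $W\subseteq S(W)$, so $S(W)=W$, and admissibility forces $t=2$. We may then take $X=I_2$ and $Y=A$. Lemma \ref{lem:norm} with $B_0=A^{-1}$ gives $\Nm(\det A)=1$, a contradiction.
\end{proof}

\subsection{The dual system}

\begin{prop}\label{prop:dual}
If $A$ is admissible, then $U_A^\perp$ is $\GL(2t,q^m)$-equivalent to $U_{A'}$ for an admissible matrix $A'$.
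\end{prop}

\begin{proof}
A pair $(y,z)$ lies in $U_A^\perp$ if and only if $\Tr\big((y^q+z^{q^2}+A^\top z)\cdot x^{q^2}\big)=0$ for all $x$, that is, $y^q+z^{q^2}+A^\top z=0$. Put $B=(A^\top)^{-1}$ and $z=Bv^q$. Then
$$U_A^\perp=\left\{\big(-v-B^{(q)}v^{q^2},\;Bv^q\big)\,:\,v\in\Fm^t\right\},$$
which is equivalent to $U_{A'}$ with $A'=B^{(q)}$. Since $(Bx^{q^2})\cdot(Ay^{q^2})=(x\cdot y)^{q^2}$, the orthogonal complement of a subspace invariant under $x\mapsto Bx^{q^2}$ is invariant under $S$. Also $\Nm(\det B)=\Nm(\det A)^{-1}$. Hence $B$ is admissible, and so is $B^{(q)}$.
\end{proof}

\subsection{The associated codes}

\begin{theorem}\label{thm:A}
Let $m\geq3$, $t\geq2$ and $(q,t)\neq(2,2)$. There is a $[tm,2t]_{q^m/q}$ MRD code with
$$d_1=m-1,\quad d_2=2m-3,\quad d_{2t-2}=tm-3,\quad d_{2t-1}=tm-1,\quad d_{2t}=tm.$$
Each of these values is the largest possible for a $[tm,2t]_{q^m/q}$ code. The code is minimal if $m\geq4$.
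\end{theorem}

\begin{proof}
Take an admissible $A$, which exists by Lemma \ref{lem:adm}. By Propositions \ref{prop:evasive} and \ref{prop:dual}, both $U_A$ and $U_A^\perp$ have $w_1=1$ and $w_2\leq3$. In particular, $U_A$ is a system, and by \eqref{eq:dict} the weights of its code are at least those displayed. They cannot be exceeded by any code, by \eqref{eq:dict}, \eqref{eq:sing} and Proposition \ref{prop:d2}. Finally, $2m-3\geq m+1$ for $m\geq4$.
\end{proof}

\begin{cor}\label{cor:four}
Let $m\geq4$, and suppose that $q>2$ or $m=4$. There is a minimal $[2m,4]_{q^m/q}$ MRD code with generalized rank weights $(m-1,2m-3,2m-1,2m)$, all of which are optimal.
\end{cor}

\begin{proof}
For $q>2$ take $t=2$ in Theorem \ref{thm:A}. The case $(q,m)=(2,4)$ is in \cite[Section 4]{BMN}.
\end{proof}

\section{MRD codes of every minimum distance}\label{sec:B}

In this section coordinates are indexed by $0,\dots,k-1$. To an $\Fm$-subspace $D\subseteq\Fm^k$, regarded as a code in the Hamming metric, we attach
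$$U(D):=\left\{v\in V(k,q^m)\,:\,\big(v_0,v_1^q,\dots,v_{k-1}^{q^{k-1}}\big)\in D\right\}.$$
Its $\fq$-dimension is $m\dim D$. Since the trace is Frobenius invariant, $U(D)^\perp=U(D^\perp)$.

This is the linearized form of the construction of Dvir and Lovett \cite{DL}, due to Guruswami, Wang and Xing \cite{GWX}, who obtained intersections of dimension at most $h(k-1)$ with $h$-dimensional subspaces; see also \cite{BCMT}. We sharpen their estimate, and we choose $D$ so that the associated code is MRD.

\subsection{Evasiveness}

\begin{lemma}\label{lem:DL}
Let $(p_{id})\in\K^{h\times k}$ have all its $h\times h$ minors nonzero, and let $H$ be an $h$-dimensional $\K$-subspace of $\K^k$. Then
$$Z=\Big\{v\in H\,:\,\sum_{d=0}^{k-1}p_{id}v_d^{q^d}=0\ \text{ for all } i\Big\}$$
has $\fq$-dimension at most $h(k-h)$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of polynomial functions on $H$, and let $I$ be the ideal generated by the $h$ equations. Choose a basis of $H$ whose last nonzero entries equal $1$ and occur in distinct positions $\mu_1,\dots,\mu_h$. In the corresponding coordinates $y_l$, the $i$-th equation is
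$$\sum_l\big(p_{i\mu_l}\,y_l^{q^{\mu_l}}+\text{lower powers of }y_l\big).$$
By Lemma \ref{lem:count}, $\dim_{\K}\cO/I=q^{\sum\mu_l}$.

Next choose a basis whose first nonzero entries occur in distinct positions $\nu_1,\dots,\nu_h$, with coordinates $z_l$. Each equation $f$ is a linear combination of powers $z_l^{q^d}$ with $d\geq\nu_l$, and $f(z)=f(z-c)$ for every $c\in Z$. Thus $I$ is contained in each of the ideals
$$I_c=\big((z_1-c_1)^{q^{\nu_1}},\dots,(z_h-c_h)^{q^{\nu_h}}\big),\qquad c\in Z.$$
These are pairwise comaximal and have codimension $q^{\sum\nu_l}$. By the Chinese remainder theorem, $|Z|\,q^{\sum\nu_l}\leq q^{\sum\mu_l}$. To conclude, note that $\sum\mu_l-\sum\nu_l\leq h(k-h)$.
\end{proof}

The shifting argument in part (b) below adapts the folded Wronskian method of Guruswami and Kopparty \cite{GK}.

\begin{prop}\label{prop:UD}
Let $D\subseteq\Fm^k$ be an MDS code of codimension $\rho$, and let $1\leq h\leq\rho$.
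\begin{enumerate}
\item We have $w_h(U(D))\leq h(k-h)$.
\item Suppose that the $\K$-span of $D$ has a parity-check matrix $(c_d\,b^{iq^d})_{0\leq i<\rho,\,0\leq d<k}$, where the $c_d\in\K$ are nonzero, the $b^{q^d}$ are distinct, and $b$ has degree $\nu$ over $\Fm$. Then
$$w_h(U(D))\leq\frac{h(k-h)}{\min\{\rho-h+1,\nu\}}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be an $h$-dimensional $\Fm$-subspace and put $T=U(D)\cap H$. We apply Lemma \ref{lem:DL} to the $\K$-span of $H$.

(a) Any $h$ columns of a parity-check matrix $P$ of $D$ are independent. Since $\K$ is infinite, there is $M\in\K^{h\times\rho}$ such that all $h\times h$ minors of $MP$ are nonzero. With $(p_{id})=MP$ we have $T\subseteq Z$.

(b) Take for $(p_{id})$ the first $h$ rows of the given matrix. Its $h\times h$ minors are nonzero multiples of Vandermonde determinants. Put $\beta=\min\{\rho-h+1,\nu\}$. For $v\in T$, $0\leq l<\beta$ and $0\leq i<h$ we have $i+l<\rho$, so
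$$\sum_d c_d\,b^{iq^d}(b^lv_d)^{q^d}=\sum_d c_d\,b^{(i+l)q^d}v_d^{q^d}=0.$$
Hence $Z$ contains $T+bT+\dots+b^{\beta-1}T$. This sum is direct, because $T\subseteq\Fm^k$ and $1,b,\dots,b^{\beta-1}$ are $\Fm$-independent. Therefore $\beta\dim_{\fq}T\leq h(k-h)$.
\end{proof}

\subsection{The choice of the MDS code}

We give an explicit choice, which will serve for $t\leq q+1$, and a second one for arbitrary $q$.

\begin{lemma}\label{lem:GRS}
Let $m\geq3$ and $1\leq t<k\leq(q+1)m$. There is an MDS code $D\subseteq\Fm^k$ of dimension $t$ such that both $D$ and $D^\perp$ satisfy the hypothesis of Proposition \ref{prop:UD}(b) with $\nu=q+1$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\F_{q^2}\setminus\fq$ and put $\psi(x)=(x-\zeta)/(x-\zeta^q)$, so that $\psi(x^q)=\psi(x)^{-q}$. The integer $M=|(-q)^m-1|$ is a multiple of $q+1$. Let $\omega\in\K^*$ have order $(q+1)M$, and put $b=\psi^{-1}(\omega)\in\K$.

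The degree of $b$ over $\fq$ is the order of $-q$ modulo $(q+1)M$. Modulo $M$ the order is $m$, since for a proper divisor $d$ of $m$ we have $0<|(-q)^d-1|\leq q^{m/2}+1<M$. Moreover, $(-q)^{mi}\equiv1\pm iM\pmod{(q+1)M}$. So $b$ has degree $(q+1)m$ over $\fq$ and degree $q+1$ over $\Fm$. In particular, $b,b^q,\dots,b^{q^{k-1}}$ are distinct.

We have $\psi(b^Q)=c\,\psi(b)$, where $c=\omega^{(-q)^m-1}$ satisfies $c^{-q}=c$. The M\"obius map $x\mapsto\psi^{-1}(c\,\psi(x))$ therefore commutes with $x\mapsto x^q$, and so it is defined over $\fq$. Thus
$$b^Q=\frac{\alpha_1b+\alpha_2}{\alpha_3b+\alpha_4}\qquad\text{with }\alpha_1,\dots,\alpha_4\in\fq.$$
Choose $\eta\in\K^*$ with $\eta^{Q-1}=\alpha_3b+\alpha_4$. Then $\eta^Q$ and $(b\eta)^Q$ lie in $\langle\eta,b\eta\rangle_{\fq}$. Consequently the $\fq$-span of the elements $s_i=(b\eta)^i\eta^{t-1-i}$, $0\leq i<t$, is stable under $x\mapsto x^Q$. The same is then true of the row space over $\K$ of
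$$\big(s_i^{q^d}\big)_{i,d}=\big(\eta^{(t-1)q^d}\,b^{iq^d}\big)_{0\leq i<t,\;0\leq d<k}.$$
By Galois descent, this row space is the $\K$-span of a $t$-dimensional code $D\subseteq\Fm^k$. It is a generalized Reed--Solomon code with evaluation points $b^{q^d}$. Its dual is a generalized Reed--Solomon code with the same evaluation points, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $1\leq t<k$ and $m\geq2k-1$. There is an MDS code $D\subseteq\Fm^k$ of dimension $t$ with $w_1(U(D^\perp))\leq(k-1)/t$.
\end{lemma}

\begin{proof}
We first find $b\in\F_{Q^t}$ that generates a normal basis over $\F_Q$, and such that any $t$ of $b,b^q,\dots,b^{q^{k-1}}$ are $\F_Q$-independent. As a module under the Frobenius map, $\F_{Q^t}\cong\F_Q[X]/(X^t-1)$ has at most $t$ maximal submodules. So the first condition excludes at most $tQ^{t-1}$ elements. The second excludes the roots of at most $\binom kt\frac{Q^t-1}{Q-1}$ nonzero polynomials of degree at most $q^{k-1}$. Since
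$$t+\binom kt q^{k-1}\leq k-1+q^{2k-2}\leq Q-1,$$
fewer than $Q^t$ elements are excluded, and $b$ exists.

Define $D$ by $D^\perp=\{y\in\Fm^k:\sum_dy_db^{q^d}=0\}$. By the second condition, $D^\perp$ is MDS of codimension $t$, so $D$ is MDS of dimension $t$. Let $v\in\Fm^k$ be nonzero, and put $T=\{z\in\Fm:zv\in U(D^\perp)\}$. The nonzero $q$-polynomial $\sum_dv_d^{q^d}X^{q^d}$ vanishes on $bT$. Its coefficients lie in $\F_Q$, so it vanishes on $bT+b^QT+\dots+b^{Q^{t-1}}T$. This sum is direct by the first condition. Hence $t\dim_{\fq}T\leq k-1$.
\end{proof}

\subsection{The associated codes}

\begin{theorem}\label{thm:B}
Let $m\geq3$ and $2\leq t<k\leq tm$, and suppose that $t\leq q+1$ or $m\geq2k-1$. There is a $[tm,k]_{q^m/q}$ code with $d_1=m-\lfloor(k-1)/t\rfloor$, hence MRD when $t\mid k$, such that
\begin{equation}\label{eq:weak}
d_j\geq\min\{j,t\}\,m-j(k-j)\qquad(1\leq j\leq k).
\end{equation}
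If $t\leq q+1$, it can be chosen so that
\begin{equation}\label{eq:strong}
d_j\geq\min\{j,t\}\,m-\left\lfloor\frac{j(k-j)}{1+\min\{|t-j|,q\}}\right\rfloor\qquad(1\leq j\leq k).
\end{equation}
\end{theorem}

\begin{proof}
Take $D$ from Lemma \ref{lem:GRS} if $t\leq q+1$, and from Lemma \ref{lem:normal} otherwise. Put $U=U(D)$, so that $U^\perp=U(D^\perp)$. In both cases $w_1(U^\perp)\leq(k-1)/t<m$. In the first case this is Proposition \ref{prop:UD}(b) with $\rho=t$ and $h=1$. So $U$ is a $[tm,k]_{q^m/q}$ system, and the value of $d_1$ follows from \eqref{eq:dict} and \eqref{eq:sing}.

For $j\leq t$ we use $d_j=jm-w_j(U(D^\perp))$, and apply Proposition \ref{prop:UD} with $\rho=t$ and $h=j$. For $t\leq j<k$ we use $d_j=tm-w_{k-j}(U(D))$, and apply it with $\rho=k-t$ and $h=k-j$. In both ranges $h(k-h)=j(k-j)$ and $\rho-h=|t-j|$. Part (a) gives \eqref{eq:weak}, and part (b) gives \eqref{eq:strong}. Finally, $d_k=tm$.
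\end{proof}

For the length $2m$ considered in \cite{BMN}, the hypothesis on $q$ is automatic.

\begin{cor}\label{cor:2m}
For every $q$ and all $2\leq a<m$ there is a $[2m,2a]_{q^m/q}$ MRD code with $d_2\geq2m-4a+4$. It is minimal if $m\geq4a-3$.
\end{cor}

\section{Systems of small degree}\label{sec:C}

A $[tm,k]_{q^m/q}$ system $U$ has \textbf{$q$-degree at most $\delta$} if $U=F(\Fm^t)$, where $F$ is a $k$-tuple of $q$-polynomials over $\Fm$ in $t$ variables, each of degree at most $q^\delta$. The systems of Section \ref{sec:A} have $q$-degree at most $2$. Those of Section \ref{sec:B} have $q$-degree at most $k-1$: if $(a_{id})$ is a generator matrix of $D$, take $F_d=\sum_ia_{id}^{q^{-d}}x_i^{q^{k-1-d}}$. The aim of this section is the following bound.

\begin{theorem}\label{thm:C}
Let $2\leq t\leq k-2$, $\delta\geq1$ and $m\geq10\,\delta\,t^2(k-t)$. The code associated to a $[tm,k]_{q^m/q}$ system of $q$-degree at most $\delta$ satisfies
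$$d_t\leq\begin{cases}tm-t(k-t)+1&\text{if }q>2,\\ tm-t(k-t)&\text{if }q=2.\end{cases}$$
\end{theorem}

We study the Galois group of a generic linear section. Galois groups and transitive linear groups were applied to scattered polynomials in one variable by Ferraguti and Micheli \cite{FM}. We rely on two known results.

\begin{result}[{\cite[Theorem I]{CK}}]\label{res:CK}
Let $e\geq3$, and let $\Gamma\leq\GL(e,\kappa)$ be $2$-transitive on the points of $\mathrm{PG}(e-1,\kappa)$. Then $\Gamma\supseteq\SL(e,\kappa)$, or $(e,\kappa)=(4,2)$ and $\Gamma\cong A_7$.
\end{result}

\begin{result}[{\cite[Theorem 7.1]{CM}}]\label{res:CM}
Let $X$ be an absolutely irreducible affine variety over $\F_Q$ of dimension $R>0$ and degree $\Delta$. If $Q>2(R+1)\Delta^2$, then
$$\big||X(\F_Q)|-Q^R\big|\leq(\Delta-1)(\Delta-2)Q^{R-1/2}+5\Delta^{13/3}Q^{R-1}.$$
\end{result}

For the rest of the section, $U=F(\Fm^t)$ is as in Theorem \ref{thm:C}. Put $h=k-t$ and $R=th$, so that $4\leq R<m$. Since $d_t=tm-w_h(U)$, there is nothing to prove unless
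\begin{equation}\label{eq:assume}
w_h(U)<R,
\end{equation}
which we assume from now on. We must show that $w_h(U)=R-1$ and $q>2$. Let $\cU=F(\K^t)$. It is a closed irreducible subgroup of $\K^k$, stable under $\fq$-scalars and under $v\mapsto v^Q$.

\subsection{A normal form}

\begin{lemma}\label{lem:form}
Let $E=\F_\kappa$ be a finite extension of $\fq$ with $E\,\cU\subseteq\cU$. There are polynomials
$$g_i(X)=\sum_{l=0}^{e_i}g_{il}X^{\kappa^l},\qquad g_{il}\in\Fm^k,\quad \kappa^{e_i}\leq q^\delta\qquad(1\leq i\leq t),$$
such that $G(x)=\sum_ig_i(x_i)$ is a bijection $\K^t\to\cU$, and $G(\Fm^t)=\cU\cap\Fm^k=U$. Moreover, each of the families $(g_{i0})_i$ and $(g_{ie_i})_i$ is linearly independent.
\end{lemma}

\begin{proof}
Let $\cR$ be the ring of polynomials $\sum a_lX^{\kappa^l}$, $a_l\in\Fm$, under addition and composition. It is a left and right Euclidean domain, so finitely generated torsion-free $\cR$-modules are free \cite[Chapter 3]{Jac}. Consider the right submodule
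$$\cM=\{g\in\cR^k:g(\K)\subseteq\cU\}.$$
Nonzero elements of $\cR$ are surjective on $\K$, so $\cR^k/\cM$ is torsion-free. Thus $\cM$ is a free direct summand of $\cR^k$. Choose a basis $g_1,\dots,g_{t'}$, of degrees $\kappa^{e_i}$, with $\sum e_i$ minimal. The corresponding map $G$ has a left inverse with entries in $\cR$. Hence $G$ is injective and the $g_{i0}$ are independent.

Suppose that $\sum c_ig_{ie_i}=0$ is a nontrivial relation over $\Fm$. Among the indices with $c_n\neq0$, take one with $e_n$ maximal. Replacing $g_n$ by $\sum_{c_i\neq0}g_i\big(c_i^{1/\kappa^{e_i}}X^{\kappa^{e_n-e_i}}\big)$ gives a basis with a smaller sum $\sum e_i$, which is impossible. So the $g_{ie_i}$ are independent, and therefore
\begin{equation}\label{eq:deg}
\deg\sum_ig_i\circ p_i=\max_i\deg(g_i\circ p_i)\qquad\text{for all }p_i\in\cR.
\end{equation}

Write $\kappa=q^s$, and let $f$ be the part of $F$ that depends on one given variable. Decompose it as $f(X)=\sum_{c=0}^{s-1}f_c(X^{q^c})$ with $f_c\in\cR^k$. For $\lambda\in E$ we have $f(\lambda x)=\sum_c\lambda^{q^c}f_c(x^{q^c})$. Let $\lambda$ run through an $\fq$-basis of $E$ and invert the Moore matrix. As $\cU$ is an $E$-space, this shows that $f_c\in\cM$. By \eqref{eq:deg}, each $f_c$ is a combination of those $g_i$ that have degree at most $q^\delta$. The images of these $g_i$ therefore generate $\cU$. So $G$ is onto and, being injective, involves no $g_i$ of larger degree.

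Finally, $t'=\dim\cU\leq t$. The set $\cU\cap\Fm^k=G(\Fm^{t'})$ has $Q^{t'}$ elements and contains $U$, which has $Q^t$. Hence $t'=t$ and the two sets coincide.
\end{proof}

\begin{lemma}\label{lem:scalars}
The set $E=\{\lambda\in\K:\lambda\cU\subseteq\cU\}$ is a finite field containing $\fq$, and
$$J=\{(\lambda,u)\in(\K\setminus E)\times\cU\,:\,\lambda u\in\cU\}$$
has dimension less than $t$.
\end{lemma}

\begin{proof}
First, $\cU$ contains no nonzero $\K$-subspace. Indeed, the largest such subspace is stable under $v\mapsto v^Q$, so it has a basis in $\Fm^k$. By Lemma \ref{lem:form} for the field $\fq$, a basis vector would span a point of weight $m$ in $U$, against \eqref{eq:assume}. It follows that the Zariski closed subring $E$ of $\K$ is proper, so it is a finite field.

The fibres $\cU\cap\lambda^{-1}\cU$ of $J\to\K\setminus E$ have dimension at most $t-1$. Suppose that $\dim J\geq t$. Then $\dim(\cU\cap\lambda\cU)=t-1$ for all but finitely many $\lambda$. Fix such a $\lambda$, let $\cA$ be the identity component of $\cU\cap\lambda\cU$, and let $\cB=\cU+\lambda\cU$. These closed subgroups have dimensions $t-1\geq1$ and $t+1<k$.

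For all but finitely many $\mu$, the identity components of $\mu\cU\cap\cU$ and $\mu\cU\cap\lambda\cU$ both have dimension $t-1$. If they coincide, they equal $\cA$, and then $\mu^{-1}\cA\subseteq\cU$. If they differ, their sum is $\mu\cU$, and then $\mu\cU\subseteq\cB$. One of the two inclusions holds for infinitely many $\mu$, hence for all $\mu\neq0$, as $\cU$ and $\cB$ are closed. In the first case $\cU$ contains the $\K$-span of $\cA$. In the second, $\cB$ contains the $\K$-span of $\cU$, which is $\K^k$. Both are impossible.
\end{proof}

From now on $E=\F_\kappa$ is the field of Lemma \ref{lem:scalars}, and $G$ is the corresponding $E$-linear map of Lemma \ref{lem:form}. The $m$-dimensional space $g_i(\Fm)\subseteq U$ lies in the $\Fm$-span of $e_i+1$ vectors. So \eqref{eq:assume} forces $e_i\geq h$, and hence
\begin{equation}\label{eq:e}
e:=e_1+\dots+e_t\geq R,\qquad\kappa\leq q^\delta.
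\end{equation}

\subsection{The Galois group of a generic section}

For a $t\times h$ matrix $Y$, let $H_Y$ be the kernel of $(Y\mid I_t)$. These subspaces form a dense open subset of the Grassmannian of $h$-dimensional subspaces. Put
$$X_r=\left\{(Y,x^{(1)},\dots,x^{(r)})\in\K^{t\times h}\times(\K^t)^r\,:\,G(x^{(i)})\in H_Y\text{ for all }i\right\}.$$

Now let the entries of $Y$ be indeterminates, let $\Omega$ be an algebraic closure of $\K(Y)$, and put
$$\Lambda=\{x\in\Omega^t:(Y\mid I_t)\,G(x)=0\}.$$
By Lemma \ref{lem:form}, the matrices $(Y\mid I_t)(g_{1e_1}\mid\dots\mid g_{te_t})$ and $(Y\mid I_t)(g_{10}\mid\dots\mid g_{t0})$ are invertible. By Lemma \ref{lem:count} and the first of these facts, the system has $\kappa^e$ solutions counted with multiplicity. The second matrix is its Jacobian, so the solutions are simple and separable over $\K(Y)$. Thus $\Lambda$ is an $E$-space of dimension $e$.

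Let $\Gamma\leq\GL(\Lambda)$ be the Galois group over $\K(Y)$ of the field generated by the solutions. The $\Gamma$-orbits on $\Lambda^r$ correspond to the irreducible components of $X_r$ that dominate $\K^{t\times h}$. The ideal of such a component consists of the polynomials vanishing on the orbit, and its dimension is $th=R$.

\begin{prop}\label{prop:galois}
Either $\Gamma\supseteq\SL(\Lambda)$, or $(e,\kappa)=(4,2)$ and $\Gamma\cong A_7$.
\end{prop}

\begin{proof}
By Result \ref{res:CK}, it suffices to show that $\Gamma$ is transitive on $E$-independent pairs. Write $u_i=G(x^{(i)})$, and let $X_2^\circ$ be the open subset of $X_2$ where $u_1,u_2$ are $\K$-independent. A vector of $H_Y$ is determined by its first $h$ coordinates. Hence $X_2^\circ$ is an affine bundle over the open subset of $(\K^t)^2$ where the projections of $u_1,u_2$ onto these coordinates are independent. So $X_2^\circ$ is irreducible or empty, and at most one component of $X_2$ meets it.

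Suppose that the component of an $E$-independent pair misses $X_2^\circ$. On a dense open subset of it we then have $u_1\neq0$ and $u_2=\lambda u_1$ with $(\lambda,u_1)\in J$. For fixed $u_1\neq0$, the set of $Y$ with $u_1\in H_Y$ is empty or has codimension $t$. By Lemma \ref{lem:scalars}, the component has dimension at most $\dim J+R-t<R$, a contradiction. Therefore all $E$-independent pairs belong to the same component, and hence to the same orbit.
\end{proof}

\subsection{Subspaces of large weight}

Let $\varphi$ be an automorphism of $\Omega$ that fixes the entries of $Y$ and acts on $\K$ by $c\mapsto c^Q$. It acts semilinearly on $\Lambda$ and normalizes $\Gamma$, so it permutes the $\Gamma$-orbits on $\Lambda^r$.

\begin{lemma}\label{lem:points}
Let $1\leq r\leq R$. If some $\Gamma$-orbit of $E$-independent $r$-tuples is $\varphi$-stable, then
$$w_h(U)\geq r\,[E\cap\Fm:\fq].$$
\end{lemma}

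\begin{proof}
The corresponding component $X$ of $X_r$ is absolutely irreducible and defined over $\F_Q$. The variety $X_r$ is cut out by $rt$ equations of degree at most $q^\delta+1$. By B\'ezout's inequality, $\deg X\leq\Delta:=q^{2\delta tR}$. We have $\Delta\geq2^{4R}\geq2^{16}$, and $Q\geq\Delta^5$ by the hypothesis on $m$. Hence Result \ref{res:CM} applies.

The points of $X$ at which $x^{(1)},\dots,x^{(r)}$ are $E$-dependent are covered by at most $\kappa^r\leq\Delta$ hyperplanes, none of which contains $X$. Each of these sections has dimension at most $R-1$ and degree at most $\Delta$, so it has at most $\Delta Q^{R-1}$ points with coordinates in $\F_Q$. The number of remaining points of $X(\F_Q)$ is at least
$$Q^R\left(1-\frac{\Delta^2}{Q^{1/2}}-\frac{5\Delta^{13/3}+\Delta^2}{Q}\right)\geq Q^R\big(1-\Delta^{-1/2}-6\Delta^{-2/3}\big)>0.$$
Such a point gives a matrix $Y$ over $\Fm$ and $r$ vectors of $U\cap H_Y$ that are independent over $E$. Since $U=\cU\cap\Fm^k$ is a vector space over $E\cap\Fm$, the claim follows.
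\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose first that $(e,\kappa)=(4,2)$ and $\Gamma\cong A_7$. Then $R=4$ by \eqref{eq:e}. Since $A_7$ is its own normalizer in $\GL(4,2)\cong A_8$, the map $\varphi$ acts on $\Lambda$ as an element of $\Gamma$. So every orbit is stable, and Lemma \ref{lem:points} with $r=R$ contradicts \eqref{eq:assume}.

By Proposition \ref{prop:galois}, $\Gamma\supseteq\SL(\Lambda)$. For each $r<e$ the independent $r$-tuples then form a single orbit, which is necessarily $\varphi$-stable. Lemma \ref{lem:points} with $r=R-1$ gives $w_h(U)\geq R-1$, which is the assertion for $q>2$. In view of \eqref{eq:assume}, the same lemma also forces $e=R$ and $E\cap\Fm=\fq$.

Finally, let $q=2$. Then $\gcd(Q-1,\kappa-1)=|E\cap\Fm|-1=1$. On $\bigwedge^e\Lambda\cong E$ the map $\varphi$ acts as $z\mapsto cz^Q$ for some $c\in E^*$, so it fixes some $z\neq0$. The ordered bases of $\Lambda$ with exterior product $z$ form a $\varphi$-stable orbit of $\SL(\Lambda)$. The $\Gamma$-orbit containing them is $\varphi$-stable too, and Lemma \ref{lem:points} with $r=R$ contradicts \eqref{eq:assume}. Thus \eqref{eq:assume} cannot hold for $q=2$.
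\end{proof}

\section{Conclusion and open problems}\label{sec:end}

The optimal $[8,4]_{q^4/q}$ code of \cite{BMN} has a counterpart for every $m\geq4$ and every $q>2$ (Corollary \ref{cor:four}). More generally, for fixed $t\geq2$ and a fixed multiple $k>t$ of $t$, the largest $j$-th weight of a $[tm,k]_{q^m/q}$ code is $\min\{j,t\}m-O(1)$ uniformly in $q$, and a single MRD code achieves this for all $j$ at once (Theorem \ref{thm:B}). Table \ref{tab} summarizes the situation in length $2m$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Source & Range & $d_2$\\ \hline
Direct sums \cite{BMN} & all $q$ and $a$ & $=m-a+2$\\
\cite{BMN} & $a=2$, $m=4$, $q$ an odd power of $2$ & $=2m-3$\\
\cite{BMNV} & $a=2$ & $\geq2m-4$\\
Corollary \ref{cor:four} & $a=2$, $m\geq4$, $q>2$ & $=2m-3$ (optimal)\\
Corollary \ref{cor:2m} & all $q$ and $a$ & $\geq2m-4a+4$\\ \hline
Theorem \ref{thm:greedy} & all codes, $m\geq8a^3$ & $\leq2m-3a+3$\\
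Theorem \ref{thm:C} & small degree, $q>2$ & $\leq2m-4a+5$\\
Theorem \ref{thm:C} & small degree, $q=2$ & $\leq2m-4a+4$
\end{tabular}
\caption{Constructions and upper bounds for the second generalized rank weight of $[2m,2a]_{q^m/q}$ MRD codes, $2\leq a<m$.}\label{tab}
\end{table}

By Theorem \ref{thm:C}, no system of $q$-degree at most $m/80$ can remove the exception $(q,t)=(2,2)$ from Theorem \ref{thm:A}.

\medskip
\noindent\textbf{Open Problem 1.} Decide whether a $(2,3)_2$-evasive $[2m,4]_{2^m/2}$ system exists for some $m\geq5$.

\medskip
\noindent\textbf{Open Problem 2.} Decide whether, for large $m$, the conclusion of Theorem \ref{thm:C} holds without the hypothesis on the degree.

\medskip
\noindent\textbf{Open Problem 3.} For $q>2$, determine the pairs $(t,k)\neq(2,4)$ for which MRD codes with $d_t=tm-t(k-t)+1$ exist for all large $m$.

\begin{thebibliography}{99}

\bibitem{BCMT} D. Bartoli, B. Csajb\'ok, G. Marino, R. Trombetti. Evasive subspaces. \emph{J. Combin. Des.} 29 (2021). arXiv:2005.08401.

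\bibitem{BGM1} D. Bartoli, A. Giannoni, G. Marino. New scattered subspaces in higher dimensions. arXiv:2402.15223.

\bibitem{BGM2} D. Bartoli, A. Giannoni, G. Marino. A new infinite family of maximum $h$-scattered $\fq$-subspaces of $V(m(h+1),q^n)$ and associated MRD codes. arXiv:2405.09123.

\bibitem{BMN} D. Bartoli, G. Marino, A. Neri. New MRD codes from linear cutting blocking sets. \emph{Ann. Mat. Pura Appl.} 202 (2023).

\bibitem{BMNV} D. Bartoli, G. Marino, A. Neri, L. Vicino. Exceptional scattered sequences. arXiv:2211.11477.

\bibitem{CM} A. Cafure, G. Matera. Improved explicit estimates on the number of solutions of equations over a finite field. \emph{Finite Fields Appl.} 12 (2006), 155--185.

\bibitem{CK} P. J. Cameron, W. M. Kantor. 2-transitive and antiflag transitive collineation groups of finite projective spaces. \emph{J. Algebra} 60 (1979), 384--422.

\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo. Generalising the scattered property of subspaces. \emph{Combinatorica} 41 (2021).

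\bibitem{Del} P. Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{DL} Z. Dvir, S. Lovett. Subspace evasive sets. \emph{Proc. STOC} 2012. arXiv:1110.5696.

\bibitem{FM} A. Ferraguti, G. Micheli. Exceptional scatteredness in prime degree. \emph{J. Algebra} 565 (2021). arXiv:2002.00500.

\bibitem{Gab} E. M. Gabidulin. Theory of codes with maximum rank distance. \emph{Probl. Peredachi Inf.} 21 (1985), 3--16.

\bibitem{Gia} A. Giannoni. Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields. arXiv:2611.08627.

\bibitem{GN} A. Giannoni, A. Neri. A probabilistic construction of maximum $h$-scattered subspaces. arXiv:2610.32737.

\bibitem{GQ} R. Gow, R. Quinlan. Galois theory and linear algebra. \emph{Linear Algebra Appl.} 430 (2009).

\bibitem{GK} V. Guruswami, S. Kopparty. Explicit subspace designs. \emph{Combinatorica} 36 (2016).

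\bibitem{GWX} V. Guruswami, C. Wang, C. Xing. Explicit list-decodable rank-metric and subspace codes via subspace designs. \emph{IEEE Trans. Inform. Theory} 62 (2016).

\bibitem{Jac} N. Jacobson. \emph{The Theory of Rings}. American Mathematical Society, 1943.

\bibitem{LP} G. Lunardon, O. Polverino. Blocking sets and derivable partial spreads. \emph{J. Algebraic Combin.} 14 (2001).

\bibitem{Ran} T. H. Randrianarisoa. A geometric approach to rank metric codes and a classification of constant weight codes. \emph{Des. Codes Cryptogr.} 88 (2020).

\bibitem{She} J. Sheekey. A new family of linear maximum rank distance codes. \emph{Adv. Math. Commun.} 10 (2016).

\end{thebibliography}

\end{document}
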